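\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\dirac}{\boldsymbol{\delta}}

\begin{document}

\begin{center}
{\Large\textbf{Sharp rates in the Kimeldorf-Wahba correspondence for \textit{constrained} interpolation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Under inequality constraints, the Maximum \textit{A Posteriori} (MAP) estimator of a piecewise linear approximation of a Gaussian process converges uniformly to the optimal constrained interpolant in the Reproducing Kernel Hilbert Space (RKHS). We determine the rate of this convergence in the mesh size $\delta$. If the derivatives of the kernel involved in the constraint have H\"older regularity $\beta$, the best exponent is $\min(\beta,2)/2$ for bounds and $\min(\beta,1)/2$ for monotonicity and convexity. Without such regularity the convergence can be arbitrarily slow. For the Mat\'ern kernel of any smoothness $\nu$, and under the hypotheses of the convergence theorem alone, the error is $O(\delta^{\min(2\nu,1)})$ for each of the three constraints. For the Gaussian kernel it is $O(\delta)$. The upper bounds hold for arbitrary knots.

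\medskip
\noindent\textbf{Keywords: interpolation; inequality constraints; RKHS; Gaussian process; Maximum A Posteriori; rate of convergence}

\section{Introduction}
Let $y$ be an unknown function on $X=[0,1]$ with known values $y_1,\ldots,y_n$ at points $x_1<\cdots<x_n$. Let $I$ be the set of functions of $E=\mathcal C^0(X)$ taking these values. We model $y$ by a centered Gaussian process $Y$ with continuous, strictly positive definite covariance $K$ and RKHS $H$. By the correspondence of Kimeldorf and Wahba \cite{KW}, the posterior mean of $Y$ is the element of least norm in $H\cap I$. When $y$ is also known to lie in a closed convex set $C\subset E$, the natural interpolant is the solution $h_{opt}$ of
\begin{equation}\label{P}\tag{$P$}
\min_{h\in H\cap C\cap I}\|h\|_H^2 .
\end{equation}
The three \textit{standard} constraints are bounds $b_-\le f\le b_+$ (possibly infinite), monotonicity and convexity.

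Take knots $0=t_0<\cdots<t_N=1$ with mesh size $\delta=\max_j(t_{j+1}-t_j)$. Let $\pi_N$ be piecewise linear interpolation at the knots, and $H_N$ the RKHS of the process $\pi_NY$. Bay, Grammont and Maatouk \cite{BGM} showed that the MAP estimator $\hat y_N$ of $\pi_NY$, given $\pi_NY\in C\cap I$, solves
\begin{equation}\label{PN}\tag{$P_N$}
\min_{h\in H_N\cap C\cap I}\|h\|_{H_N}^2 .
\end{equation}
Their main theorem states that $\hat y_N\to h_{opt}$ in $E$, for nested knots with $\delta\to0$, provided that
\begin{center}
(H1) $I$ meets the interior of $H\cap C$ in $H$,\qquad (H2) $\pi_N(C)\subset C$.
\end{center}
Noisy data are treated in \cite{BG} and non-dense knots in \cite{BLR}.

The only error bounds that we know for this scheme are those of Grammont, Bachoc and L\'opez-Lopera \cite{GBL}. They consider noisy data and a $\beta$-H\"older kernel with $\beta\le1$; they allow non-dense knots and do not assume (H1). They obtain $O(\delta^{\beta/4})$ when the kernel interpolant of $\hat y_N$ happens to lie in $C$. In general their bound also involves the distance $\alpha_N$ in $H$ from this interpolant to $C$, whose rate of decay they leave open. Bounds for a different scheme, which tightens the constraints, are given in \cite{AS}. For smooth programs in finitely many variables, the rates $\delta$ and $\delta^{1/2}$ and the role of the boundary of the index set are known from \cite{Still}.

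Our purpose is to find the rate in the theorem of \cite{BGM}. Theorem~\ref{general} gives the rate $\delta^{\beta/2}$ with no unquantified term, with or without noise. For sets $C$ with interior points in $E$ it also dispenses with (H2). Theorem~\ref{matern} reaches first order for the Gaussian kernel and the Mat\'ern kernels with $\nu\ge1/2$. Theorem~\ref{lower} shows that the exponents of Theorem~\ref{general} are optimal. It also shows that, for monotonicity and convexity, the H\"older exponent of $K$ itself gives no rate at all.

Section~\ref{sec2} introduces the multipliers of \eqref{P} and \eqref{PN}. The upper bounds are proved in Section~\ref{sec3}, and Section~\ref{sec4} contains the examples that attain them.

\section{The finite-dimensional problem and its multipliers}\label{sec2}
We describe the constraint by an order $r\in\{0,1,2\}$ and a set $D\subset E$. For $r=0$, $C=D$ is \textit{any} closed convex subset of $E$. For $r=1$ and $r=2$, $C$ is the set of non-decreasing and of convex functions respectively, and $D$ is the cone of nonnegative functions.

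We assume that $\partial_s^i\partial_t^jK(s,t)$ is continuous for $i,j\le r$, and put $K_t=K(\cdot,t)$ and $\ell_t=\partial_t^rK_t$. Then $h^{(r)}(t)=(h,\ell_t)_H$ for $h\in H$, and $h\in C$ if and only if $h^{(r)}\in D$.

We allow a noise variance $\tau\ge0$. When $\tau>0$, the set $I$ is removed from \eqref{P} and \eqref{PN}, and $\tau^{-1}\sum_i(h(x_i)-y_i)^2$ is added to the objective. Our hypothesis is
\begin{center}
(S) some $g\in H$ has $g^{(r)}$ in the interior of $D$ in $E$, and $g\in I$ if $\tau=0$.
\end{center}
For the standard constraints and $\tau=0$, (S) is equivalent to (H1) as soon as no $\ell_t$ is zero. Indeed $h\mapsto h^{(r)}$ is continuous from $H$ to $E$; and if $g^{(r)}(t)$ equals a bound, one of $g\pm\epsilon\ell_t$ leaves $C$.

Throughout, $\delta$ is small enough, and $c,c'$ are positive constants that do not depend on the knots. We write $\dual\mu f=\int f\,d\mu$, $\|\mu\|$ for the total variation, and $\dirac_x$ for the Dirac mass at $x$.

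The divided differences of $h\in\mathcal C^r(X)$ satisfy
\[
r!\,[t_j,\ldots,t_{j+r}]h=\dual{M_j}{h^{(r)}},\qquad 0\le j\le N-r,
\]
where $M_j$ is a probability measure on $[t_j,t_{j+r}]$: a Dirac mass, a uniform law or a triangular law. Its mean is $\xi_j=(t_j+\cdots+t_{j+r})/(r+1)$. Let $T_Nf$ be the piecewise linear function with values $\dual{M_j}f$ at the $\xi_j$, extended by constants outside $[\xi_0,\xi_{N-r}]$. For $r=0$ we have $T_N=\pi_N$, and in all cases
\[
\pi_Nh\in C\iff T_Nh^{(r)}\in D .
\]
The value $T_Nf(t)$ is the average of $f$ under a probability measure carried by $[t-3\delta,t+3\delta]$. This measure has mean $t$ when $\xi_0\le t\le\xi_{N-r}$.

Since $\|f\|_{H_N}=\min\{\|h\|_H:\pi_Nh=f\}$, we have $\hat y_N=\pi_Nu_N$, where $u_N$ solves the problem in $H$ with the constraint and the data applied to $\pi_Nh$. Thus $u_N$ is the kernel interpolant of $\hat y_N$. We write
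\[
u=h_{opt},\qquad w=u^{(r)},\qquad w_N=u_N^{(r)},\qquad e=u-u_N .
\]
For $b\in\R^n$ and a finite signed measure $\mu$ on $X$, let $U(b,\mu)=\sum_ib_iK_{x_i}+\int\ell_t\,d\mu(t)$, so that
\[
(U(b,\mu),h)_H=\sum_ib_ih(x_i)+\dual\mu{h^{(r)}} .
\]

\begin{prop}\label{kkt}
Under \textup{(S)}, \eqref{P} and \eqref{PN} have unique solutions. There are $a,a^N\in\R^n$ and measures $\lambda,\sigma_N$, with $|a^N|+\|\sigma_N\|\le c$, such that for all $h\in H$ and $f\in D$,
\begin{gather*}
u=U(a,\lambda),\qquad (u_N,h)_H=\sum_ia_i^N\pi_Nh(x_i)+\dual{\sigma_N}{T_Nh^{(r)}},\\
u(x_i)+\tau a_i=y_i=\pi_Nu_N(x_i)+\tau a_i^N,\\
\dual\lambda{f-w}\ge0,\qquad\dual{\sigma_N}{f-T_Nw_N}\ge0 .
\end{gather*}
\end{prop}

\begin{proof}
Since $K$ is definite, the span of the $K_{x_i}$ contains functions $\phi_i^N$, bounded in $H$, with $\pi_N\phi_i^N(x_j)=1$ if $i=j$ and $0$ otherwise. Put $g_N=g+\sum_i(g-\pi_Ng)(x_i)\phi_i^N$. Then $\pi_Ng_N(x_i)=g(x_i)$ and $T_Ng_N^{(r)}\to g^{(r)}$ in $E$. So $D$ contains a ball of fixed radius $\rho$ about $T_Ng_N^{(r)}$. Both problems are therefore feasible, and strict convexity gives unique solutions. The indicator function of $D$ is continuous at $g^{(r)}$ and at $T_Ng_N^{(r)}$, so the sum and chain rules for subdifferentials \cite[Ch.~I, \S5]{ET} give the stated relations.

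Letting $f$ range over the ball, we get
\[
\rho\|\sigma_N\|\le\dual{\sigma_N}{T_N(g_N-u_N)^{(r)}}=(u_N,g_N-u_N)_H-\sum_ia_i^N\big(g(x_i)-y_i+\tau a_i^N\big).
\]
The first term is at most $\|g_N\|_H^2/4$. The sum is zero if $\tau=0$ and bounded below if $\tau>0$. Hence $\|\sigma_N\|$ and $\|u_N\|_H$ are bounded, and the choice $h=\phi_i^N$ bounds $a_i^N$.
\end{proof}

Define $\lambda_N=\sum_j\lambda_{N,j}M_j$ by $\dual{\lambda_N}f=\dual{\sigma_N}{T_Nf}$. Then
\begin{equation}\label{e1}
u_N=U(a^N,\lambda_N)+e_1,\qquad(e_1,h)_H=\sum_ia_i^N(\pi_Nh-h)(x_i).
\end{equation}
For the standard constraints, the two inequalities of Proposition~\ref{kkt} are complementarity relations. If $r\ge1$, then $\lambda\ge0$ is carried by the \textit{contact set} $Z=\{w=0\}$, and $\lambda_{N,j}\ge0$ vanishes unless $\dual{M_j}{w_N}=0$. For bounds, $\lambda^\pm$ is carried by $\{u=b_\mp\}$ and $\lambda_N^\pm$ by the knots where $u_N=b_\mp$; we then put $Z=\{u=b_-\}\cup\{u=b_+\}$.

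\section{The main results}\label{sec3}
\subsection{Asymptotic analysis for a general kernel}
Let $\mathcal F=\{K_t,\ell_t:t\in X\}$. For a nonzero concave modulus of continuity $\omega$, we say that $K$ is \textit{of class $\omega$} if $|f^{(r)}(x)-f^{(r)}(x')|\le c\,\omega(|x-x'|)$ for all $f\in\mathcal F$. For $\omega(t)=t^\beta$ with $1<\beta\le2$, we ask instead that these $f^{(r)}$ be bounded in $\mathcal C^{1,\beta-1}(X)$. By uniform continuity, every kernel considered here is of some class $\omega$. For $r=0$ and $\beta\le1$, the class $t^\beta$ is that of \cite{GBL}.

\begin{thm}[{\bf Rate of the correspondence}]\label{general}
Assume \textup{(S)}, let $\tau\ge0$, and let $K$ be of class $\omega$. For all knots with $\delta$ small enough,
\[
\|\hat y_N-h_{opt}\|_E+\|u_N-h_{opt}\|_H\le c\,\big(\omega(\delta)+t_r+1-t_{N-r}\big)^{1/2}.
\]
In particular the error is $O(\sqrt{\omega(\delta)})$ if $r=0$ or if $\omega$ is concave.
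\end{thm}

\begin{proof}
Let $\varepsilon=\omega(\delta)+t_r+1-t_{N-r}$. The averaging property of $T_N$ and Taylor's formula give
\begin{equation}\label{cons}
\|\pi_Nf-f\|_E+\|T_Nf^{(r)}-f^{(r)}\|_E\le c\varepsilon
\end{equation}
for $f\in\mathcal F$. By Proposition~\ref{kkt}, $u$ and $u_N$ are integrals of elements of $\mathcal F$ against measures of bounded variation. So \eqref{cons} also holds for $f=u$ and $f=u_N$. Expanding $\|e\|_H^2=(u,e)_H-(u_N,e)_H$ with Proposition~\ref{kkt}, we find
\begin{align*}
\|e\|_H^2={}&-\tau|a-a^N|^2+\dual{\lambda-\sigma_N}{w-T_Nw_N}\\
&+\sum_ia_i(\pi_Nu_N-u_N)(x_i)-\sum_ia_i^N(\pi_Nu-u)(x_i)\\
&+\dual\lambda{T_Nw_N-w_N}-\dual{\sigma_N}{T_Nw-w}.
\end{align*}
The first line is nonpositive, because $w$ and $T_Nw_N$ lie in $D$. The other two lines are $O(\varepsilon)$. Finally $\|\hat y_N-u\|_E\le\|e\|_E+\|\pi_Nu-u\|_E\le c\sqrt\varepsilon$.
\end{proof}

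\paragraph{Comments}
Adding the two variational inequalities is the classical device of Falk \cite{Falk}. The gain from $\beta/4$ to $\beta/2$ comes from the bound on the multipliers: it makes $u$ and $u_N$ as regular as the kernel, while a general element of $H$ has only half of that regularity. The theorem uses neither (H2) nor nested knots, and the $x_i$ need not be knots. It also bounds the quantity of \cite{GBL}, since $\alpha_N\le\|u_N-h_{opt}\|_H$. The boundary term $t_r+1-t_{N-r}$ is absorbed by $\omega(\delta)$ if one adds $r$ knots within $\delta^2$ of each endpoint.

\subsection{Mat\'ern and Gaussian kernels}
Let $K(s,t)=k(s-t)$. Up to a constant factor, the Gaussian kernel has $k(x)=e^{-\kappa^2x^2}$, and the Mat\'ern kernel of smoothness $\nu>0$ has Fourier transform $\hat k(\zeta)=(\kappa^2+\zeta^2)^{-\nu-1/2}$.

\begin{thm}[{\bf First order convergence}]\label{matern}
Let $\tau=0$, let $C$ be one of the three standard constraints, and assume \textup{(H1)}. For all knots with $\delta$ small enough,
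\[
\|\hat y_N-h_{opt}\|_E\le\begin{cases}c\,\delta^{\min(2\nu,1)}&\text{for the Mat\'ern kernel},\\ c\,\delta&\text{for the Gaussian kernel}.\end{cases}
\]
\end{thm}

We first recall some standard facts. In the Gaussian RKHS all functions are analytic, and finitely many distinct functionals $h\mapsto h^{(j)}(t)$ are linearly independent.

Let $W^s$ be the Sobolev space on $\R$ with norm $\|f\|_s^2=\frac1{2\pi}\int(\kappa^2+\zeta^2)^s|\hat f|^2d\zeta$. The Mat\'ern RKHS is the space $W^{\nu+1/2}(X)$ of restrictions to $X$. Here (H1) forces $\nu>r$. Indeed, let $r\ge1$, let $g$ be interior to $H\cap C$, and let $t$ be a point where the monotone function $g^{(r-1)}$ is differentiable. Then $|h^{(r)}(t)|\le c\|h\|_H$ for all smooth $h$, which requires $\nu>r$. So Section~\ref{sec2} applies and (S) holds. Put
\[
\gamma=2(\nu-r)>0,\qquad p=(1+\gamma)/2,\qquad k_r=(-1)^rk^{(2r)} ,
\]
so that $\ell_t^{(r)}=k_r(\cdot-t)$. The Mat\'ern function $k$ is positive, and is smooth and decreasing on $(0,\infty)$. It has the form $A_1(x^2)+|x|^{2\nu}A_2(x^2)$ with $A_1,A_2$ entire, the second term carrying a factor $\log|x|$ if $\nu$ is an integer. Up to a $\mathcal C^2$ function,
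\begin{equation}\label{sing}
k_r(x)=-c|x|^\gamma\ \ (\gamma<2),\qquad k_r(x)=cx^2\log|x|\ \ (\gamma=2),\qquad k_r(x)=0\ \ (\gamma>2).
\end{equation}
In particular $k_r''\le c$ on $[-1,1]$ when $\gamma>1$. Finally, let $G$ be the Mat\'ern function with $\hat G=(\kappa^2+\zeta^2)^{-p}$. It satisfies $(G*\mu,f)_p=\dual\mu f$.

\begin{proof}[Proof of Theorem~\ref{matern}]
The lemmas used below are proved in Section~\ref{lemmas}. By Theorem~\ref{general}, $w_N\to w$ uniformly, so $\lambda_N$ is eventually carried by any given neighborhood of $Z$. By Proposition~\ref{kkt}, $u$ and $u_N$ are uniformly H\"older with exponent $\min(2\nu,1)$, or $1$ in the Gaussian case. It is therefore enough to bound $\|e\|_E$. For $r=0$, the Gaussian kernel and the range $\nu>1$ are covered by Theorem~\ref{general} with $\beta=2$. For $r\ge1$, \eqref{e1} gives $\|e_1\|_H\le c\delta$.

\medskip\noindent\textit{Case 1: $r=0$ and $\nu\le1/2$.}
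Here $k=G$ and $e=G*\mu$, where $\mu$ is $\lambda-\lambda_N$ plus atoms within $\delta$ of the $x_i$. A point of $\supp\mu^+$ is within $\delta$ of some $x_i$, or satisfies $u=b_-$, or satisfies $u_N=b_+$. Since $u$ and $\pi_Nu_N$ lie in $C\cap I$, we have $e\le c\delta^{2\nu}$ at such a point. By Lemma~\ref{max} this holds everywhere. The same argument applies to $-e$.

\medskip\noindent\textit{Case 2: $r=0$ and $1/2<\nu\le1$.}
By (S), no $x_i$ lies in $Z$. By \eqref{e1}, $e_1=O(\delta)$ on $X$ and $e_1=O(\delta^2)$ near $Z$. Put $v=e+e_1=U(a-a^N,\lambda-\lambda_N)$. Then $v(x_i)=O(\delta)$, and $|a-a^N|\le c\|v\|_H$ by Lemma~\ref{control}. As $\dual{\lambda_N}e\ge0$ and $\dual\lambda{u-\pi_Nu_N}\le0$, we get
\[
\|v\|_H^2\le c\delta\|v\|_H+c\delta^2+\dual\lambda{\pi_Nu_N-u_N}.
\]
Near $\{u=b_-\}$ the measure $\lambda_N$ is nonnegative. So $k''\le c$ gives $u_N''\le c$ there, and hence $\pi_Nu_N-u_N\le c\delta^2$. Likewise $\pi_Nu_N-u_N\ge-c\delta^2$ near $\{u=b_+\}$. Thus $\|v\|_H\le c\delta$ and $\|e\|_E\le c\delta$.

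\medskip\noindent\textit{Case 3: $r\ge1$, and $\gamma>1$ or $K$ Gaussian.}
Here $k^{(r+2)}$ is bounded, $k_r\in\mathcal C^1$ and $k_r''\le c$. So $w''\le c$ and $w_N''\le c$ on $X$, and $w_N\to w$ in $\mathcal C^1(X)$ by equicontinuity.

Call the endpoint $0$ \textit{transversal} if $w(0)=0<w'(0)$. In that case $w_N'>0$ near $0$, so the nonnegative numbers $\dual{M_j}{w_N}$ increase strictly with $j$ there. Hence
\[
\lambda=m\dirac_0+\lambda',\qquad\lambda_N=m_NM_0+\lambda_N',
\]
where $\lambda'$ and $\lambda_N'$ vanish on a fixed neighborhood of $0$. If $0$ is not transversal, put $m=m_N=0$. The endpoint $1$ is treated in the same way; it contributes identical terms, which we do not display. Define
\[
e_2=m_N\int(\ell_t-\ell_0)\,dM_0(t),\qquad v=e+e_1+e_2=U\big(a-a^N,(m-m_N)\dirac_0+\lambda'-\lambda_N'\big).
\]
We claim that
\begin{equation}\label{atom}
|(v,e_2)_H|\le c\delta\|v\|_H,\qquad|m-m_N|\le c(\|v\|_H+\delta).
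\end{equation}
The functions $e_2$ and $e_2^{(r)}$ are $O(\delta)$ on $X$, and each derivative of $e_2$ is $O(\delta)$ away from the transversal endpoints. For the Mat\'ern kernel, \eqref{atom} follows from Lemma~\ref{control}, applied with a smooth cut-off separating these endpoints from $\supp(\lambda'+\lambda_N')$.

For the Gaussian kernel, $\|e_2\|_H\le c\delta$, which gives the first bound. If $0$ is transversal, $w$ has finitely many zeros, each of finite order. Choose $\phi\in H$ vanishing at the $x_i$, with $\phi^{(r)}(0)=1$, and such that $\phi^{(r)}$ vanishes at the other zeros of $w$ to at least the same order. Then $|\phi^{(r)}|\le cw$ away from $0$, so
\[
|(v,\phi)_H-(m-m_N)|\le c\dual{\lambda_N}w=c\dual{\lambda_N}{w-w_N}\le c\|e\|_H\le c(\|v\|_H+\delta).
\]
This proves \eqref{atom}.

We have $e(x_i)=O(\delta^2)$, $w_N(0)=\dual{M_0}{w_N}+O(\delta)$ and $(m-m_N)\dual{M_0}{w_N}\ge0$. We also have $\dual{\lambda_N'}{w-w_N}\ge0$ and $T_Nw_N\ge0$. With \eqref{atom}, this gives
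\begin{equation}\label{case3}
\|v\|_H^2=(v,e)_H+(v,e_1+e_2)_H\le c\delta(\|v\|_H+\delta)+\dual{\lambda'}{T_Nw_N-w_N}.
\end{equation}
On $[\xi_0,\xi_{N-r}]$, the bound $w_N''\le c$ gives $T_Nw_N-w_N\le c\delta^2$. By symmetry it remains to consider $[0,\xi_0]\subset[0,\delta]$. The measure $\lambda'$ charges this interval only if $w(0)=w'(0)=0$, and then $0\le w(t)\le ct^2$. Let $\vartheta=\sup_{|s-t|\le2\delta}\|\ell_s-\ell_t\|_H^2$. In this situation
\[
\lambda([0,\delta])\,\vartheta\le c\delta^2 .
\]
This is clear if $k_r\in\mathcal C^2$. For $1<\gamma\le2$, \eqref{sing} gives $k_r''\le-c'\vartheta/\delta^2$ on $[-2\delta,2\delta]$, whence
\[
-c\delta^2\le w(0)-2w(\delta)+w(2\delta)\le c\delta^2-c'\lambda([0,\delta])\vartheta .
\]
Now $w_N=w-(v-e_1)^{(r)}+e_2^{(r)}$ oscillates on $[0,2\delta]$ by at most $c\delta^2+\sqrt\vartheta\,\|v-e_1\|_H$. So the last term of \eqref{case3} is at most $c\delta(\|v\|_H+\delta)$. Hence $\|v\|_H\le c\delta$ and $\|e\|_E\le c\delta$.

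\medskip\noindent\textit{Case 4: $r\ge1$ and $0<\gamma\le1$.}
We compare with a discrete obstacle problem for the kernel $G$. Define $R_1,R_2$ by
\[
\hat R_1=(i\zeta)^r(\kappa^2+\zeta^2)^{-r},\qquad\hat R_2=\zeta^{2r}(\kappa^2+\zeta^2)^{-r}-1 .
\]
The functions $R_1,R_2,R_2'$ are bounded and integrable, and $k^{(r)}=R_1*G$, $k_r=G+R_2*G$. So $w$ extends to $\R$ as
\begin{equation}\label{wext}
w=\sum_ia_ik^{(r)}(\cdot-x_i)+k_r*\lambda=G*(F+\lambda),\qquad F=\sum_ia_iR_1(\cdot-x_i)+R_2*\lambda .
\end{equation}
Here $F$ is bounded and $|\hat F|\le c/(1+|\zeta|)$, so $G*F\in W^{1+p}\subset\mathcal C^1$.

Let $\bar\lambda_N=\sum_j\bar\lambda_jM_j$ minimize $\frac12\dual\mu{G*\mu}+\dual\mu{G*F}$ over the nonnegative combinations $\mu$ of the $M_j$. Put $\bar w_N=G*(F+\bar\lambda_N)$ and $z=w-\bar w_N=G*(\lambda-\bar\lambda_N)$. Then
\begin{equation}\label{model}
\dual{M_j}{\bar w_N}\ge0,\qquad\bar\lambda_j\dual{M_j}{\bar w_N}=0 .
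\end{equation}
Since $G\ge c'$ on $[-1,1]$, we have $c'\|\bar\lambda_N\|^2\le-\dual{\bar\lambda_N}{G*F}$, so $\|\bar\lambda_N\|\le c$. Thus $\bar w_N$ is uniformly $\gamma$-H\"older. By \eqref{model}, $z\le c\delta^\gamma$ on $\supp\lambda$ and $z\ge-c\delta^\gamma$ on $\supp\bar\lambda_N$. Lemma~\ref{max} gives
\begin{equation}\label{zsup}
|z|\le c\delta^\gamma\quad\text{on }\R .
\end{equation}
In particular $\bar\lambda_N$ is eventually carried by any neighborhood of $Z$.

By Lemma~\ref{weak}, $z$ is $O(\delta)$ in $L^1+L^\infty$. Hence $R_1*z$, $R_2*z$ and $(R_2*z)'$ are uniformly $O(\delta)$. The function $\bar u_N=U(a,\bar\lambda_N)$ satisfies
\[
u-\bar u_N=(-1)^rR_1*z,\qquad\bar u_N^{(r)}=\bar w_N-R_2*z .
\]
Put $v=\bar u_N-u_N+e_1=U(a-a^N,\bar\lambda_N-\lambda_N)$. Then
\begin{align*}
\|v\|_H^2={}&(v,e_1)_H+\sum_i(a_i-a_i^N)(\bar u_N-u_N)(x_i)-\dual{\bar\lambda_N-\lambda_N}{R_2*z}\\
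&+\dual{\bar\lambda_N-\lambda_N}{\bar w_N-w_N}.
\end{align*}
The last term is nonpositive by complementarity. The others are at most $c\delta\|v\|_H$ by Lemma~\ref{control}, since $(\bar u_N-u_N)(x_i)=O(\delta)$ and $p\le1$. So $\|v\|_H\le c\delta$ and $\|e\|_E\le c\delta$.
\end{proof}

\subsection{Technical lemmas}\label{lemmas}
In this subsection $K$ is a Mat\'ern kernel and the hypotheses of Theorem~\ref{matern} hold.

\begin{lem}\label{control}
There is a neighborhood $\Omega$ of $Z$ in $X$ such that, for all $b\in\R^n$, all $\mu$ carried by $\Omega$ and all $f\in W^p(X)$,
\[
|b|\le c\|U(b,\mu)\|_H,\qquad|\dual\mu f|\le c\|U(b,\mu)\|_H\|f\|_{W^p(X)} .
\]
\end{lem}

\begin{proof}
Consider the smooth $\phi$ such that $\phi^{(r)}$ vanishes near $Z$. We claim that their values at the $x_i$ can be prescribed. For $r=0$ this holds because no $x_i$ lies in $Z$.

For $r\ge1$, suppose that $\sum_ic_i\phi(x_i)=0$ for all such $\phi$. They include the polynomials of degree less than $r$. So the sum equals $\int B\phi^{(r)}$, where $B(t)=\sum_ic_i(x_i-t)_+^{r-1}$ vanishes outside $[x_1,x_n]$. Hence $B=0$ almost everywhere on $\{w>0\}$. By (S) the divided differences of order $r$ of the data are positive, so $\{w>0\}$ meets each $(x_i,x_{i+r})$. Thus $B$ vanishes on at least one of any $r$ consecutive intervals $(x_i,x_{i+1})$. For $r=1$ this means $B=0$. For $r=2$, $B$ is continuous, piecewise linear and zero at each $x_i$, so again $B=0$. All $c_i$ vanish, which proves the claim.

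Choose such functions $\phi_i$, equal to $1$ at $x_i$ and $0$ at the other data points, and let all $\phi_i^{(r)}$ vanish on $\Omega$. Then $b_i=(U(b,\mu),\phi_i)_H$. For the second bound, test $U(b,\mu)$ against an $r$-fold primitive of $f$.
\end{proof}

For $p<1$ we use the classical formula
\begin{equation}\label{form}
\|f\|_p^2=\kappa^{2p}\int f^2+\frac12\iint J(x-y)\big(f(x)-f(y)\big)^2dx\,dy ,
\end{equation}
where $J(x)=\frac p{\Gamma(1-p)}\int_0^\infty(4\pi t)^{-1/2}e^{-x^2/4t-\kappa^2t}\,t^{-1-p}dt$. The function $J$ is of exact order $|x|^{-1-2p}$ near $0$ and decays exponentially at infinity.

\begin{lem}[maximum principle]\label{max}
Let $p\le1$, let $\mu$ be a finite signed measure on $X$, and let $M\ge0$. If $G*\mu\le M$ on $\supp\mu^+$, then $G*\mu\le M$ on $\R$.
\end{lem}

\begin{proof}
Let $f=(G*\mu-M)^+$. By \eqref{form}, or by $\|f\|_1^2=\int(\kappa^2f^2+f'^2)$ if $p=1$, we have $\|f\|_p^2\le(G*\mu,f)_p=\dual\mu f\le0$.
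\end{proof}

The last two lemmas use the notation of Case~4. The first relies on Nirenberg's method of translations, with one-sided shifts at the boundary as in \cite{Savare}. The second is a local energy estimate in the spirit of \cite{NS}.

\begin{lem}\label{dicho}
Let $r\ge1$ and $\gamma<1$. Near each interior point of $X$, $\lambda$ belongs to $W^{1-p}$. At each endpoint, either $\lambda$ belongs to $W^{1-p}$ near that point, or the endpoint is \textup{singular}. This means that, on a neighborhood of it in $X$, $w=0$ and $\lambda$ has a density between $c'd^{-p}$ and $cd^{-p}$, where $d$ is the distance to the endpoint.
\end{lem}

\begin{proof}
Let $\psi$ be smooth and constant outside a compact set. Its commutator with convolution by $G$ has order $-2p-1$, and $\lambda\in W^{-p}$. Hence
\begin{equation}\label{comm}
R:=\psi w-G*(\psi\lambda)\in W^{1+p}.
\end{equation}
By symmetry we only treat $[0,1)$. Take $\psi\ge0$ with compact support in $(-1,1)$, and put $\mu=\psi\lambda$, $\alpha=\dual\mu{R'}$ and
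\[
\theta(s)=\|\mu(\cdot+s)-\mu\|_{-p},\qquad\bar\theta(s)=\sup_{|t|\le|s|}\theta(t).
\]
The function $\theta$ is even and tends to $0$ with $s$. We have $\frac12\theta(s)^2=\dual\mu{G*\mu-(G*\mu)(\cdot+s)}$, $\dual\mu{\psi w}=0$, and $|\dual\mu{R'(\cdot+t)}-\alpha|\le\theta(t)\|R'\|_p$. Therefore
\begin{equation}\label{shift}
\tfrac12\theta(s)^2+\dual\mu{(\psi w)(\cdot+s)}=\alpha s+O\big(|s|\bar\theta(s)\big).
\end{equation}
Since $\psi w\ge0$ on $[0,\infty)$, the second term is nonnegative for $s>0$, so $\alpha\ge0$. If $\alpha=0$, then $\bar\theta(s)\le c|s|$, that is, $\mu\in W^{1-p}$. If $\supp\psi\subset(0,1)$, the second term is nonnegative for both signs of $s$, which forces $\alpha=0$.

It remains to show that $0$ is singular when $\psi=1$ near $0$ and $\alpha>0$. In that case $\theta(s)^2\le c|s|$. So $G*\mu$ lies in the Besov space $B^{p+1/2}_{2,\infty}(\R)$, whose elements are $p$-H\"older. By \eqref{comm}, $\psi w$ is $p$-H\"older, and so $\psi w\ge-cs^p$ on $[-s,0]$. Applying \eqref{shift} at $-s$, for small $s>0$, we get $cs^p\lambda([0,s])\ge\alpha s/2$. Thus
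\begin{equation}\label{mass}
\lambda([0,s])\ge c's^{1-p},
\end{equation}
and in particular $w(0)=0$. The function $G$ decreases on $(0,\infty)$, and $G(y)-G(y+s)\ge c's^\gamma$ for $0\le y\le s$. So \eqref{wext} gives
\[
cs^p\ge-w(-s)\ge c's^\gamma\lambda([0,s])-cs .
\]
As $\gamma=2p-1$, it follows that $-w(-s)$ is of exact order $s^p$ and that $\lambda$ has no atom at $0$. So $\supp\lambda$ accumulates at $0$.

At small $x>0$ outside $\supp\lambda$, \eqref{wext}, \eqref{sing} and \eqref{mass} give
\[
w''(x)\ge c'x^{\gamma-2}\lambda([0,x])-cx^{\gamma-1}>0 .
\]
On a gap of $\supp\lambda$ close to $0$, $w$ would be strictly convex and zero at both ends, hence negative. So there is no such gap, and $w=0$ on some interval $[0,\rho]$. Test the identity $(w,f)_p=\dual{F+\lambda}f$ with $f$ supported in $(0,\rho)$. By \eqref{form}, $\lambda$ has on $(0,\rho)$ the density $-F(x)-\int J(x-y)w(y)\,dy$. Since $-w(y)$ is of exact order $|y|^p$ as $y\uparrow0$, this density is of exact order $x^{-p}$ as $x\downarrow0$.
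\end{proof}

\begin{lem}\label{weak}
In Case~4, $|z|\le z_1+c\delta$ on $\R$, where $\|z_1\|_{L^1}\le c\delta$.
\end{lem}

\begin{proof}
For $\gamma=1$ this is \eqref{zsup}, so let $\gamma<1$. Let $d$ be the distance to the set of singular endpoints, with $d=\infty$ if there is none. Fix $\rho_0\le1/8$ such that the description in Lemma~\ref{dicho} holds on $X\cap\{d\le2\rho_0\}$, and put $X_0=X\cap\{d\le\rho_0\}$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty]$. For $\rho\le\rho_0/2$ put $\eta=\chi(d/\rho)^2$, $\mu=\eta\lambda$ and $\tilde w=\eta w$. Then $\tilde w=w$ on $X$. By Lemma~\ref{dicho} and \eqref{comm}, $\mu\in W^{1-p}$ and $\tilde w\in W^{1+p}$. Below, only the constants written $c_\rho$ depend on $\rho$.

\medskip\noindent\textit{Step 1: a positive averaging operator.}
Let $\varphi_j$ be the density of $M_j$, rescaled to have maximum $1$. Put $Qf=\sum_j\dual{M_j}f\varphi_j$. If $r=2$, we add $\dual{M_0}f(1-x/t_1)_+$ and the corresponding term at $1$. Then $Q1=1$ on $X$, and $Q\bar w_N\ge0$ by \eqref{model}. For $f\in W^p$ we claim that
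\begin{gather}
\int_Xd^{-p}|Qf-f|\le c\delta^{1/2}\|f\|_p,\label{Q1}\\
|\dual\mu{Qf-f}|\le c_\rho\delta\|f\|_p,\label{Q2}\\
\dual\mu{Qw}\le c_\rho\delta^2.\label{Q3}
\end{gather}
We have $|Qf-f|\le o$, where $o(x)$ is the oscillation of $f$ on $[x-2\delta,x+2\delta]$. The Sobolev embedding on that interval bounds $o(x)^2$ by $c\delta^{2p-1}\iint|f(s)-f(t)|^2|s-t|^{-1-2p}$, the integral being over its square. So $\|o\|_{L^\infty}\le c\delta^{p-1/2}\|f\|_p$ and $\|o\|_{L^2}\le c\delta^p\|f\|_p$. Using the first bound on $\{d\le\delta\}$ and the second on $\{d>\delta\}$ gives \eqref{Q1}.

The kernel $q(x,y)=\sum_j\varphi_j(x)\varphi_j(y)/\int\varphi_j$ is symmetric, and $q(x,y)\le c\delta|x-y|^{-2}$. Its contribution to $\dual\mu{Qf-f}$ is
\[
-\tfrac12\iint q(x,y)\big(\mu(x)-\mu(y)\big)\big(f(x)-f(y)\big)\,dx\,dy ,
\]
which is $O(\delta\|\mu\|_{1-p}\|f\|_p)$ by the Cauchy-Schwarz inequality. The extra term at $0$ contributes at most $\|o\|_{L^\infty}\int_0^\delta\mu$, and $\int_0^\delta\mu\le\delta^{1/2}\|\mu-\mu(\cdot-\delta)\|_{L^2}\le c_\rho\delta^{3/2-p}$. The term at $1$ is the same. This proves \eqref{Q2}.

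Since $\mu\tilde w=0$, also $\mu\tilde w'=0$ almost everywhere. Hence
\[
\int\mu(x)|\tilde w'(x+s)|\,dx\le\int|\mu(x+s)-\mu(x)|\,|\tilde w'(x+s)-\tilde w'(x)|\,dx\le c_\rho|s| .
\]
Where $w(x)=0$ we have $Qw(x)\le\int_{-2\delta}^{2\delta}|\tilde w'(x+s)|\,ds$, and \eqref{Q3} follows.

\medskip\noindent\textit{Step 2: the error on $X_0$.}
By complementarity, $\|z\|_p^2=\dual{\lambda-\bar\lambda_N}z\le-\dual\lambda{\bar w_N}$. Moreover $Qw=0$ on $X_0$. Splitting $\lambda=\mu+(1-\eta)\lambda$ with $\rho=\rho_0/2$, Step~1 gives
\[
\|z\|_p^2+\dual\lambda{Q\bar w_N}\le\dual\lambda{Qw}-\dual\lambda{Qz-z}\le c\delta^2+c\delta^{1/2}\|z\|_p .
\]
So both terms on the left are $O(\delta)$. On $X_0$ we have $|z|\le Q\bar w_N+|Qz-z|$ and $\lambda\ge c'd^{-p}$. With \eqref{Q1}, this yields
\begin{equation}\label{L1}
\int_{X_0}d^{-p}|z|\le c\delta .
\end{equation}

\medskip\noindent\textit{Step 3: the error outside $X$.}
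Let $m=\|\eta z\|_p$, so that $|\eta z|\le cm$. We use the Poisson formula of the half-line for Bessel potentials \cite[Theorem~3.1 and Lemma~3.2]{BMR}. For the potential $z$ of a measure carried by $[0,\infty)$, it reads
\[
z(y)=\frac{\sin\pi p}\pi\int_0^\infty\frac{|y|^p}{x^p}\,\frac{e^{-\kappa(x-y)}}{x-y}\,z(x)\,dx,\qquad y<0 .
\]
Let $L=\int_{\{d\le\rho\}\setminus X}|z|$. This formula, its mirror image at $1$, and \eqref{L1} give
\[
|z|\le c\delta d^{p-1}+c\,d^p(m+L)\qquad\text{on }\{d\le\rho_0\}\setminus X .
\]
Integrating, $L\le c\delta+c\rho(m+L)$, so $L\le c(\delta+m)$ when $\rho$ is small. Altogether, $|z|=z_1+z_2$ on $\R$ with $z_1,z_2\ge0$ and
\begin{equation}\label{split}
\|z_1\|_{L^1}\le c\delta,\qquad z_2\le cm\min(1,d^p).
\end{equation}

\medskip\noindent\textit{Step 4: $m\le c\delta$.}
Put $J_\eta(x,y)=J(x-y)(\eta(x)-\eta(y))^2$. By \eqref{form},
\begin{equation}\label{loc}
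m^2=\dual{\lambda-\bar\lambda_N}{\eta^2z}+\frac12\iint J_\eta(x,y)z(x)z(y)\,dx\,dy .
\end{equation}
The first term is at most $\dual{\bar\lambda_N}{\eta^2\bar w_N}-\dual\mu{\eta\bar w_N}$. Let $X_1=X\cap\{\rho/4\le d\le2\rho\}$, where $\bar w_N=-z$. Let $\eta_j$ be the minimum of $\eta$ on $\supp M_j$. On that support $0\le\eta-\eta_j\le c_\rho\delta\mathbf 1_{X_1}$. By \eqref{model},
\[
\dual{\bar\lambda_N}{\eta^2\bar w_N}=\sum_j\bar\lambda_j\dual{M_j}{(\eta^2-\eta_j^2)\bar w_N}\le c_\rho\delta m,\qquad Q(\eta\bar w_N)\ge-c_\rho\delta\,Q(\mathbf 1_{X_1}|z|).
\]
The density $\mu$ is bounded near $X_1$, and $Q$ preserves the integral of functions supported in $X_1$. So $\dual\mu{Q(\eta\bar w_N)}\ge-c_\rho\delta^2$ by \eqref{L1}. Since $\eta\bar w_N=w-\eta z$ on $X$, \eqref{Q2} and \eqref{Q3} give
\[
-\dual\mu{\eta\bar w_N}\le c_\rho\delta^2+\dual\mu{Qw}-\dual\mu{Q(\eta z)-\eta z}\le c_\rho\delta(\delta+m).
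\]

For the second term of \eqref{loc} we use \eqref{split}. The integral $\int J_\eta(x,y)\,dy$ is at most $c\rho^{-2p}$ for all $x$, and at most $c\rho\,d(x)^{-1-2p}$ when $d(x)\ge2\rho$. Thus
\[
\iint J_\eta\,z_2(x)z_2(y)\le\iint J_\eta\,z_2(x)^2\le cm^2\rho\log(1/\rho).
\]
As $\sqrt\eta$ is Lipschitz, $J_\eta(x,y)\le c_\rho J(x-y)\big(|x-y|^2\eta(y)+|x-y|^4\big)$. The function $x^2J(x)$ is integrable, and $x^4J(x)$ is bounded and integrable. So $\int J_\eta(x,y)|z(y)|\,dy\le c_\rho(m+\delta)$, and the terms involving $z_1$ are at most $c_\rho\delta(m+\delta)$. We have shown that
\[
m^2\le cm^2\rho\log(1/\rho)+c_\rho\delta(m+\delta).
\]
Fixing $\rho$ small gives $m\le c\delta$, and \eqref{split} finishes the proof.
\end{proof}

\section{Illustration: lower bounds}\label{sec4}
In the next theorem $D$ is the cone of nonnegative functions and the knots are $t_j=j/N$. In each example the kernel and the data are fixed, and (S) and (H2) hold.

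\begin{thm}[{\bf Optimality}]\label{lower}
Let $\tau\ge0$.
\begin{itemize}
\item[\textup{(a)}] For each $r$ and each $\omega$ allowed in Theorem~\ref{general}, there is an example with $K$ of class $\omega$ such that $\|\hat y_N-h_{opt}\|_E\ge c'\sqrt{\omega(\delta)}$ for infinitely many $N$.
\item[\textup{(b)}] For $r\in\{1,2\}$ and each even $m\ge2$, there is an example with $K\in\mathcal C^\infty$ such that $\|\hat y_N-h_{opt}\|_E\ge c'\delta^{m/(2m-1)}$ for all large $N$.
\end{itemize}
\end{thm}

\begin{proof}
\textit{The construction.} Let $H_*$ be the subspace of the Gaussian RKHS defined by $v(1)=0$ and, in (b), by finitely many conditions on derivatives. Let $K_*$ be its kernel. We write $V=v^{(r)}$.

We shall choose a continuous $A\ge0$ with $A(1)>0$, and a measure $\Lambda\ge0$ carried by $\{A=0\}$. Take $u$ with $u^{(r)}=A$ and $u(1)>0$. Let $\ell\in H_*$ represent $v\mapsto\dual\Lambda V$, and put
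\[
\Phi=u-\ell,\qquad K(s,t)=\Phi(s)\Phi(t)+K_*(s,t),\qquad n=1,\quad x_1=1,\quad y_1=u(1).
\]
Evaluations at points other than $1$ are independent on $H_*$, and $\Phi(1)\ne0$. So $K$ is definite, and $H$ is the orthogonal sum of $\R\Phi$ and $H_*$. Moreover $K$ is of class $\omega$, or smooth, when $A$ has the corresponding regularity. The interpolants are the functions $u+v$ with $v\in H_*$, and
\[
\|u+v\|_H^2-\|u\|_H^2=\Psi(v):=2\dual\Lambda V+\|v\|_H^2 .
\]
Let first $\tau=0$. If $A+V\ge0$ then $\dual\Lambda V\ge0$, so $h_{opt}=u$. Also $u_N=u+v_N$, where $v_N$ minimizes $\Psi$ subject to
\begin{equation}\label{feas}
\dual{M_j}{A+V}\ge0\quad\text{for all }j .
\end{equation}
Let $\rho$ be the announced rate. We shall prove that, for a fixed integer $i$,
\begin{equation}\label{goal}
\|v_N\|_H\le c\rho,\qquad\|v_N^{(i)}\|_E\ge c'\rho .
\end{equation}
Since $H_*$ embeds compactly in $\mathcal C^i(X)$, for each $\epsilon>0$ we have $\|v^{(i)}\|_E\le\epsilon\|v\|_H+c_\epsilon\|v\|_E$. So \eqref{goal} implies $\|v_N\|_E\ge c'\rho$. As $\|\pi_Nu_N-u_N\|_E=O(\rho^2)$, this gives the lower bound.

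\medskip\noindent\textit{Proof of \eqref{goal} in \textup{(a)}.}
Rescale $\omega$ so that $\omega(t)\ge100t^2$ on $[0,1]$. Choose $\phi_0,\phi_1\in H_*$ with $\phi_0^{(r)}(\frac12)=1$, $\phi_1^{(r)}(\frac12)=0$ and $\phi_1^{(r+1)}(\frac12)=1$. Take odd integers $N_1<N_2<\cdots$ such that $\rho_l=\sqrt{\omega(1/N_l)}$ satisfies $\rho_{l+1}\le1/(16N_l)$. Take $N_1$ so large that $\phi_0^{(r)}>0$ and $\phi_1^{(r)}(t)\ge\frac12(t-\frac12)$ on $[\frac12,\frac12+3\rho_1]\subset X$. Put
\[
Z=\{\tfrac12\}\cup\bigcup_l[\tfrac12+\rho_l,\tfrac12+2\rho_l],\qquad\Lambda=\dirac_{1/2},\qquad A=\omega\circ\Delta .
\]
Here $\Delta(t)=(t-s)(s'-t)/(s'-s)$ on each gap $(s,s')$ with both ends in $Z$, and $\Delta=\operatorname{dist}(\cdot,Z)$ elsewhere. The function $\Delta$ is $1$-Lipschitz and at least $\frac12\operatorname{dist}(\cdot,Z)$. If $\omega$ is concave, $A$ has modulus $\omega$. If $\omega=t^\beta$ with $\beta>1$, then $A'$ vanishes on $Z$ and, by scaling, is uniformly $(\beta-1)$-H\"older on the gaps. So $K$ is of class $\omega$. Condition (S) holds with $g=u+\epsilon\phi_0$ for small $\epsilon$.

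Let $N=N_l$ with $l$ large, so that $\rho=\rho_l\ge10\delta$. As $\frac12$ is the midpoint of a cell, each $M_j$ gives mass at least $\frac12$ to $\{|t-\frac12|\ge\delta/4\}$. The points of this set to the left of $\frac12+0.6\rho$ are at distance at least $\delta/8$ from $Z$. Also $A(t)\ge(t-\frac12)^2$ for $t\le\frac12$. Therefore
\[
\dual{M_j}A\ge c'\big(\rho^2+(\xi_j-\tfrac12)^2\big)\qquad\text{whenever }\xi_j\le\tfrac12+\tfrac\rho2 .
\]
Consider $v=\epsilon\rho\phi_1-\epsilon^{3/2}\rho^2\phi_0$, with $\epsilon$ small and fixed. Since $|V(t)|\le c\epsilon\rho(|t-\frac12|+\rho)$, \eqref{feas} holds for these $j$. It holds for the other $j$ because $V\ge0$ on $[\frac12+0.4\rho,\frac12+3\rho_1]$, and $A\ge c'$ further to the right. So $\Psi(v_N)\le\Psi(v)\le-c'\rho^2$, and hence $V_N(\frac12)\le-c'\rho^2$.

The constraint nearest to $\frac12$ gives $V_N(\frac12)\ge-c\rho^2-c\delta\|v_N\|_H$. With $\Psi(v_N)\le0$, this yields $\|v_N\|_H\le c\rho$. Finally, some $M_j$ is carried by $[\frac12+\rho,\frac12+2\rho]$, where $A=0$. So $V_N\ge0$ at a point of this interval, and $\|V_N'\|_E\ge c'\rho$.

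\medskip\noindent\textit{Proof of \eqref{goal} in \textup{(b)}.}
Impose on $H_*$ the conditions $V(0)=V'(\frac12)$ and $V^{(j)}(\frac12)=0$ for $2\le j<m$. Let $\phi_0,\phi_1,\phi_2\in H_*$ be dual to the functionals $V(\frac12)$, $V(0)$ and $V^{(m)}(\frac12)/m!$. Write $x=t-\frac12$, and fix $b<1/8$ such that
\[
\phi_0^{(r)}\ge\tfrac12,\qquad|\phi_1^{(r)}|\le2|x|,\qquad\phi_2^{(r)}\ge\tfrac12x^m\qquad\text{for }|x|\le2b .
\]
Let $A$ be smooth, equal to $t$ near $0$, with zero set $\{0\}\cup\{|x|\le b\}$. Let $\Lambda=\dirac_0+\dirac_{1/2}$. Condition (S) holds with $g$ equal to $u$ plus a small multiple of $\phi_0+\phi_1$.

Here $\rho=\delta^{m/(2m-1)}$ and $\xi_0=r\delta/2$. With $\epsilon=\delta^{1/(2m-1)}$ we have $\rho^2=\delta\epsilon=\rho\epsilon^m$. Consider $v=L\rho^2\phi_0-(\xi_0-\rho^2)\phi_1+\rho\phi_2$. For $x=\epsilon s\in[-2b,2b]$ and $L$ large and fixed,
\[
V\ge\rho^2\big(L/2-2|s|+s^m/2\big)\ge0 .
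\]
Near $0$ we have $\dual{M_j}{A+V}\ge(1-c\rho)\xi_j-\xi_0+\rho^2\ge0$, because $\delta=o(\rho)$. Elsewhere $A\ge c'$. So \eqref{feas} holds, and
\[
\Psi(v_N)\le\Psi(v)\le-2\xi_0+c\rho^2 .
\]
On the other hand, \eqref{feas} gives $V_N(0)\ge-\xi_0-c\delta\|v_N\|_H$, and $V_N\ge-c\delta\|v_N\|_H$ on $\{|x|\le b/2\}$. It follows that $\|v_N\|_H\le c\rho$, $V_N(\frac12)\le c\rho^2$ and $V_N'(\frac12)=V_N(0)\le-\delta/4$. Taylor's formula at $x=\epsilon s$, for fixed $s>0$, now gives
\[
-c\rho^2\le c\rho^2-s\rho^2/4+s^m\rho\,\|V_N^{(m)}\|_E .
\]
With $s$ large, this yields $\|V_N^{(m)}\|_E\ge c'\rho$.

\medskip\noindent\textit{Noisy data.}
There is a single datum and $C$ is a cone. So for $\tau>0$ the solutions are $u$ and $u_N$ divided by $1+\tau\|u\|_H^2/y_1^2$ and $1+\tau\|u_N\|_H^2/y_1^2$ respectively. These factors differ by $O(|\Psi(v_N)|)$, which is $O(\rho^2)$ in (a) and $O(\delta)$ in (b). Both are $o(\rho)$, so the lower bounds persist.
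\end{proof}

Since $\omega$ is arbitrary in (a), the convergence in the theorem of \cite{BGM} can be slower than any prescribed rate. For $r\ge1$ this happens with a $\mathcal C^1$ kernel. By (b), no exponent above $1/2$ holds for monotonicity or convexity over all smooth kernels.

\begin{prop}\label{sharp}
For bounds, the exponent in Theorem~\ref{matern} cannot be increased when $\nu\le1/2$, when $\nu>1$, or for the Gaussian kernel.
\end{prop}

\begin{proof}
For $\nu\le1/2$, take one nonzero datum at $\frac12$ and inactive bounds, so that $h_{opt}$ is a multiple of $k(\cdot-\frac12)$. On a cell of length $\delta$ centered at $\frac12$, its second difference is of exact order $\delta^{2\nu}$, whereas $\hat y_N$ is affine.

In the other cases $k\in\mathcal C^2$. Choose $0<b<1/2$ with $k''<0$ on $[-2b,2b]$, and take the data $y_1=y_2=1$ at $\frac12\pm b$. The unconstrained interpolant $u_0$ is symmetric and has a unique maximum, at $\frac12$, which is nondegenerate. Impose an upper bound $b_+>1$ slightly below $u_0(\frac12)$. Let $K^\circ$ be the kernel of the subspace $\{h(x_1)=h(x_2)=0\}$. For $t$ near $\frac12$, the interpolant of least norm under the single constraint $h(t)\le b_+$ is
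\[
u^t=u_0-\frac{u_0(t)-b_+}{K^\circ(t,t)}K^\circ(\cdot,t).
\]
The function $u^{1/2}$ is symmetric and $\mathcal C^2$-close to $u_0$. So it also has a unique and nondegenerate maximum at $\frac12$. Hence $h_{opt}=u^{1/2}$, and (S) holds with $g=u^{1/2}-\epsilon K^\circ(\cdot,\frac12)$.

The map $t\mapsto u^t$ is continuous into $\mathcal C^2(X)$ and continuously differentiable into $H\subset\mathcal C^1(X)$. Thus $(u^t)'(t)=O(|t-\frac12|)$, and $u^t(x)\le b_+$ whenever $|x-t|\ge L|t-\frac12|$, for a constant $L$. Take knots that include $x_1$, $x_2$ and $t=\frac12+\delta/(2L)$, with no other knot within $\delta/2$ of $t$. Then $u_N=u^t$. The derivative $\partial_tu^t$ is nonzero at $\frac12$, because the functionals $h(x_1),h(x_2),h(\frac12),h'(\frac12)$ are independent on $H$. So $\|u_N-h_{opt}\|_E\ge c'\delta$, while $\|\hat y_N-u_N\|_E\le c\delta^2$.
\end{proof}

\section{Conclusion}
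Over the kernels of regularity $\beta$, the MAP estimator approaches the optimal constrained interpolant with exponent $\min(\beta,2)/2$ for bounds and $\min(\beta,1)/2$ for monotonicity and convexity, and neither exponent can be improved. For the Mat\'ern and Gaussian kernels, (H1) alone gives the exponents $\min(2\nu,1)$ and $1$ for all three constraints.

Theorem~\ref{matern} is proved for noise-free data only. Its optimality is shown by examples with bounds, and we have not decided it for $1/2<\nu\le1$, nor separately for monotonicity and convexity.

\end{document}
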